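# A Lax–Milgram proof of the Cakoni–Haddar–Nguyen theorem on a nonlocal interior transmission problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cakoni, Haddar and Nguyen established the Fredholm alternative and discreteness of eigenvalues for a nonlocal interior transmission problem that arises in imaging defects of periodic layers. We give a short proof. At a large imaginary wave number, we pair solutions of the two Helmholtz equations that have the same Dirichlet data. The resulting form is coercive for either sign of the contrast, and the nonlocal term is a small perturbation. The proof also removes a hypothesis on the absorption and needs no boundary regularity.

## 1. The problem and the theorem

We use the setting of [1]. Let $d\ge2$, $L\in(0,\infty)^{d-1}$ and $M\in\mathbb N^{d-1}$. Products and quotients of vectors are componentwise. Put
$$
\mathbb T=\prod_{s=1}^{d-1}\mathbb R/M_sL_s\mathbb Z,\qquad Q=\mathbb T\times(-h,h),\qquad U=\prod_{s=1}^{d-1}\Big(-\frac{L_s}2,\frac{L_s}2\Big)\times(-h,h).
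$$
The cells $U+\ell L$, for $\ell\in\prod_s\mathbb Z/M_s\mathbb Z$, are disjoint subsets of $Q$. Let $\Lambda$ be an open set with $\overline\Lambda\subset U$. In [1] this inclusion follows from Assumption 2, after enlarging $h$ if necessary.

The background index $n_p\in L^\infty$ is $L$-periodic and equals $1$ for $|x_d|>h$. The perturbed index is $n\in L^\infty(\Lambda)$. We assume $\operatorname{Re}n,\operatorname{Re}n_p\ge n_0>0$ and write $q=n-1$. Unlabelled norms and inner products of functions are those of $L^2(\Lambda)$, and inner products are linear in the first argument.

**The background problem.** For $j\in\mathbb Z^{d-1}$ let $\xi_j=2\pi j/(ML)$. The Rayleigh radiation condition uses the roots $\beta_j=\sqrt{k^2-|\xi_j|^2}$ with $\operatorname{Im}\beta_j\ge0$. For nonreal $k$, the problems at $k$ and $-k$ therefore coincide. So we take $\operatorname{Im}k\ge0$ and
$$
\beta_j(k)=\sqrt{k-|\xi_j|}\,\sqrt{k+|\xi_j|},\tag{1}
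$$
where both roots have argument in $[0,\pi/2]$. Define $B(k):H^1(Q)\to H^1(Q)^*$ by
$$
\langle B(k)z,\phi\rangle=\int_Q\big(\nabla z\cdot\nabla\bar\phi-k^2n_pz\bar\phi\big)-i\sum_{\pm}\sum_j\beta_j(k)\,z_j^\pm\,\overline{\phi_j^\pm}.
$$
Here $z_j^\pm$ are the coefficients of $z(\cdot,\pm h)$ in the orthonormal Fourier basis of $L^2(\mathbb T)$. The equation $B(k)z=r$ is the weak form of $-(\Delta+k^2n_p)z=r$ with the radiation condition.

Call $k$ *admissible* if $B(k)$ is invertible. This is the well-posedness of the background problem required in [1, Assumption 1], and it is needed to define the transmission problem. The value $k=0$ is not admissible, since $B(0)1=0$.

**The transmission problem.** Fix a Floquet parameter $\alpha\in\mathbb R^{d-1}$. Extend $f\in L^2(\Lambda)$ by zero and, for admissible $k$, set
$$
Jf=\sum_{\ell\ne0}e^{i\alpha\cdot\ell L}\big((n_p-1)f\big)(\cdot-\ell L),\qquad S_kf=k^2\big(B(k)^{-1}Jf\big)\big|_\Lambda .
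$$
The sum runs over fixed representatives of the nonzero classes modulo $M$. Thus $S_k$ is the operator $\widetilde{\mathcal S}_k$ of [1, Definition 3.3], where it is written using the background Green's function (see Remark 2 on that notation). We only use that $J:L^2(\Lambda)\to L^2(Q)$ is bounded and that $Jf=0$ in $U$.

Given $u_0\in H^2(\Lambda)$, the problem is to find $u,f\in L^2(\Lambda)$ such that
$$
\begin{cases}
\Delta u+k^2nu=k^2(n_p-n)S_kf&\text{in }\Lambda,\\
\Delta f+k^2f=0&\text{in }\Lambda,\\
u-f-u_0\in H_0^2(\Lambda).
\end{cases}\tag{2}
$$
The last line prescribes the Cauchy data $(\varphi,\psi)$ of $u-f$ through a lifting $u_0$, as in [1, §4]. An admissible $k$ is an *eigenvalue* if (2) has a nonzero solution with $u_0=0$.

**Theorem.** *Let $R=\Lambda\setminus E$, where $E\subset\Lambda$ is compact. Assume one of the following:*

- *(+) $\operatorname{ess\,inf}_R\operatorname{Re}n>1$;*
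- *(−) $\operatorname{ess\,sup}_R\operatorname{Re}n<1$, and $\operatorname{Im}n\ge0$ on $R$.*

*Then:*

*(a) If $k$ is admissible and is not an eigenvalue, (2) has a unique solution for every $u_0$, and*
$$\|u\|+\|f\|+\|u-f\|_{H^2(\Lambda)}\le C_k\|u_0\|_{H^2(\Lambda)}.$$

*(b) Every bounded subset of $\mathbb C$ contains only finitely many eigenvalues and only finitely many inadmissible points.*

Whenever data in $H^{3/2}(\partial\Lambda)\times H^{1/2}(\partial\Lambda)$ have a bounded lifting, as [1] presupposes, (a) gives continuous dependence on $(\varphi,\psi)$ in that norm.

## 2. Previous results and what is new

The main theorem of Cakoni, Haddar and Nguyen [1, Theorem 4.7] states (a) and the discreteness of the eigenvalues. It supplies the solvability assumption on which their imaging method rests. It assumes $\operatorname{Im}n\ge0$ throughout $\Lambda$. In case (+) it also assumes
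$$\inf_R\operatorname{Re}(n-1)>\sup_R(\operatorname{Im}n)^2.\tag{3}$$
T.-P. Nguyen [2] treats an anisotropic analogue. I know of no later simplification of the proof in [1].

For the classical problem, in which $S_k$ is absent, discreteness under a sign condition near the boundary is due to Sylvester [3]. He covers (+), and (−) for real $n$. Kirsch [4] gave a more elementary proof by inf–sup conditions; see also [5, §3.1.3]. The 2026 survey [6] still refers to [3, 4] for this result. H.-M. Nguyen and Q.-H. Nguyen [7] use multipliers and limiting absorption, and allow real contrasts that degenerate at the boundary.

The proofs in [1, 3, 4] first invert an auxiliary system. They then pass to the true system by a compactness argument and prove its injectivity separately.

**The new step** is Proposition 2. It inverts the true system at an imaginary wave number directly, by Lax–Milgram, without compactness. The comparison with [1] is as follows.

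| In [1] | Here |
|---|---|
| Exponential decay of the periodic fundamental solution and of interior solutions (Lemmas 4.1 and 4.3, relying on earlier papers) | One Caccioppoli inequality, used twice |
| Invertibility of an auxiliary system (Lemma 4.4, quoted from [4, 5]) | Not needed |
| Two different injectivity proofs, one by contradiction along a sequence (Theorems 4.5 and 4.6) | One identity, (7), which gives both existence and uniqueness |

Condition (3) disappears. The proof also covers three points that need more argument in the arXiv version of [1]:

- Its Lemma 4.1 assumes that $n_p$ is real.
- The proof of its Theorem 4.5 uses $\operatorname{Re}\int qv\bar f=\operatorname{Re}\int qf\bar v$, which can fail for complex $q$.
- Its last step treats $k\mapsto S_k$ as entire, although the background resolvent has branch points and may have poles.

**Borrowed ideas.** Lemma 1 is standard and is used for the same purpose in [3]. The formulation on $H_0^2\times L^2$ comes from [3, 4]. Comparing solutions with equal Dirichlet data is the volume form of subtracting two Dirichlet-to-Neumann maps, as in [8, 9]. Energy identities related to (7) occur in Sylvester's cokernel argument and in the factorization method [10, Chapter 4].

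**Tools.** We use Lax–Milgram, the closed range theorem, interior regularity for $\Delta$, compactness of Sobolev embeddings and traces, and the Fredholm alternative. We also use the analytic Fredholm theorem [11, Theorem 8.26] in the following form. Suppose a holomorphic family of operators on a connected open subset of $\mathbb C$ differs from a fixed invertible operator by compact operators. If it is invertible at one point, then the points where it is not invertible do not accumulate in that set.

## 3. Coercivity at imaginary wave numbers

**Lemma 1.** *Let $V\subset Q$ be open and $E'\subset V$ compact. Let $m\in L^\infty(V)$ with $\operatorname{Re}m\ge n_0$, and let $\kappa>0$. If $g\in L^2(V)$ and $\Delta g=\kappa^2mg$ in $V$, then*
$$\|g\|_{L^2(E')}\le C\kappa^{-1}\|g\|_{L^2(V)},$$
*where $C$ depends only on $E'$, $V$ and $n_0$.*

*Proof.* By interior regularity, $g\in H^2_{\rm loc}(V)$. Choose a real $\chi\in C_c^\infty(V)$ equal to $1$ on $E'$. Multiplying the equation by $\chi^2\bar g$, integrating by parts and taking real parts gives
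$$\int_V|\nabla(\chi g)|^2+\kappa^2\int_V(\operatorname{Re}m)|\chi g|^2=\int_V|\nabla\chi|^2|g|^2.\qquad\square$$

The sign conditions enter only through the following fact. There are $\zeta\in\mathbb C$ and $c>0$ such that
$$
\operatorname{Re}\big[\zeta\,(q+t|q|^2)\big]\ge c\quad\text{a.e. on }R,\text{ for all }t\in[0,1].\tag{4}
$$
In case (+), take $\zeta=1$. In case (−), write $q=a+ib$ and take $\zeta=-1-i\mu$ with $\mu=\|b\|_\infty$. On $R$, the left side of (4) is then
$$-a-t(a^2+b^2)+\mu b\ \ge\ -a(1+a)+b(\mu-b)\ \ge\ n_0|a|,$$
and $|a|$ is bounded away from zero there.

**Proposition 2.** *Assume (4). There is $\varepsilon>0$ with the following property. Let $\kappa\ge1/\varepsilon$, and let $K$ be any bounded operator on $L^2(\Lambda)$ with $\|K\|\le\varepsilon$. Then, for every $(F_1,F_2)\in L^2(\Lambda)\times H^{-2}(\Lambda)$, the system*
$$
(\Delta-\kappa^2n)v+(q+K)f=F_1,\qquad(\Delta-\kappa^2)f=F_2\tag{5}
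$$
*has a unique solution $(v,f)\in H_0^2(\Lambda)\times L^2(\Lambda)$.*

*Proof.* For $m\in\{1,n,\bar n\}$ put $D_m=\Delta-\kappa^2m$, and let
$$N_m=\{g\in L^2(\Lambda):D_mg=0\}.$$
This is a closed subspace of $L^2(\Lambda)$. By Lax–Milgram, $D_m:H_0^1\to H^{-1}$ is an isomorphism.

*Eliminating $v$.* For $v\in H_0^2$ it follows that
$$\|\Delta v\|\le\|D_mv\|+\kappa^2\|mv\|\le C_\kappa\|D_mv\|.$$
Since $\|\Delta v\|$ is an equivalent norm on $H_0^2$, the operator $D_m:H_0^2\to L^2$ is injective with closed range. That range is $N_{\bar m}^\perp$, and the adjoint $D_{\bar m}:L^2\to H^{-2}$ is onto.

Subtracting from $f$ a particular solution of $D_1f=F_2$, we may assume $F_2=0$. Then (5) is uniquely solvable if and only if there is a unique $f\in N_1$ with
$$
((q+K)f,g')=(F_1,g')\qquad\text{for all }g'\in N_{\bar n}.\tag{6}
$$

*Matching Dirichlet data.* The Dirichlet problem for $D_1$ is uniquely solvable. So for each $g\in N_{\bar n}$ there is exactly one $Tg\in N_1$ with $w=Tg-g\in H_0^1$. It is determined by
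$$w-\kappa^{-2}\Delta w=\bar qg.$$
The linear map $T:N_{\bar n}\to N_1$ is bijective, because the same construction with $1$ and $\bar n$ interchanged gives its inverse.

Testing the equation for $w$ with $w$ gives
$$(\bar qg,w)=\|w\|^2+\kappa^{-2}\|\nabla w\|^2.$$
By Cauchy–Schwarz, $\|w\|\le\|qg\|$. Hence $\|T\|\le1+\|q\|_\infty$, and the number $(qw,g)=\overline{(\bar qg,w)}$ is real and lies in $[0,\|qg\|^2]$. Therefore
$$
\boxed{\ (qTg,g)=\int_\Lambda\big(q+t|q|^2\big)|g|^2\quad\text{for some }t=t(g)\in[0,1].\ }\tag{7}
$$

*Coercivity.* Apply (4) on $R$ and Lemma 1 on $E$. With constants independent of $\kappa$, $K$ and $g$, we get
$$
\begin{aligned}
\operatorname{Re}\big[\zeta\,((q+K)Tg,g)\big]
&\ge c\|g\|^2-C\|g\|_{L^2(E)}^2-C\|K\|\,\|g\|^2\\
&\ge\big(c-C'\kappa^{-2}-C\|K\|\big)\|g\|^2.
\end{aligned}
$$
For small $\varepsilon$ this is at least $\frac c2\|g\|^2$. By Lax–Milgram on $N_{\bar n}$, there is exactly one $g$ for which $f=Tg$ satisfies (6). Since $T$ is bijective, the proposition follows. $\square$

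## 4. Proof of the theorem

We keep the background field $z$ as a third unknown, so that no poles occur. For $\operatorname{Im}k\ge0$ define the bounded operator
$$
\mathcal A(k):H_0^2(\Lambda)\times L^2(\Lambda)\times H^1(Q)\to L^2(\Lambda)\times H^{-2}(\Lambda)\times H^1(Q)^*,
$$
$$
\mathcal A(k)\begin{pmatrix}v\\f\\z\end{pmatrix}=
\begin{pmatrix}(\Delta+k^2n)v+qf+(n-n_p)z|_\Lambda\\(\Delta+k^2)f\\B(k)z-k^2Jf\end{pmatrix}.
$$
For admissible $k$, the substitution $u=f+u_0+k^2v$ shows that (2) is equivalent to
$$
\mathcal A(k)(v,f,z)=\big(-k^{-2}(\Delta+k^2n)u_0,\ 0,\ 0\big).\tag{8}
$$

**Step 1: $\mathcal A(i\kappa)$ is invertible for large $\kappa$.** Since $-i\beta_j(i\kappa)>0$,
$$
\operatorname{Re}\langle B(i\kappa)z,z\rangle\ge\|\nabla z\|_{L^2(Q)}^2+n_0\kappa^2\|z\|_{L^2(Q)}^2.\tag{9}
$$
So $B(i\kappa)$ is invertible, and $z=-\kappa^2B(i\kappa)^{-1}Jf$ satisfies
$$\|z\|_{L^2(Q)}\le n_0^{-1}\|Jf\|_{L^2(Q)}.$$
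In $U$ we have $Jf=0$, so $\Delta z=\kappa^2n_pz$ there. Lemma 1, applied to $\overline\Lambda\subset U$, gives $\|S_{i\kappa}\|\le C/\kappa$.

For an arbitrary right-hand side, solve the third row of $\mathcal A(i\kappa)$ for $z$ and substitute in the first. The result is a system (5) with $K=(n-n_p)S_{i\kappa}$. By Proposition 2, $\mathcal A(i\kappa)$ is invertible for large $\kappa$. Fix such a $\kappa$.

**Step 2: the Fredholm alternative.** For $|\xi_j|>2|k|$ we have, with the principal square root,
$$
\beta_j(k)=i|\xi_j|\sqrt{1-k^2/|\xi_j|^2}=i|\xi_j|+O\big(|k|^2/|\xi_j|\big).\tag{10}
$$
In particular, $\beta_j(k)-\beta_j(i\kappa)$ is bounded in $j$. Every term of $\mathcal A(k)-\mathcal A(i\kappa)$ therefore factors through one of the compact maps
$$H_0^2(\Lambda)\to L^2(\Lambda),\quad L^2(\Lambda)\to H^{-2}(\Lambda),\quad L^2(Q)\to H^1(Q)^*,\quad H^1(Q)\to L^2(\partial Q).$$
So $\mathcal A(k)$ has a bounded inverse whenever it is injective. Together with (8), this proves (a).

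**Step 3: discreteness.** Let $Z$ be the set of $k$ with $\operatorname{Im}k\ge0$ at which $\mathcal A(k)$ is not invertible. By (8), it contains all eigenvalues in that half-plane.

By (1) and (10), the map $k\mapsto(\beta_j(k)-i|\xi_j|)_j\in\ell^\infty$ is holomorphic for $\operatorname{Im}k>0$. Hence so is $\mathcal A$. By Steps 1 and 2 and the analytic Fredholm theorem, $Z$ has no accumulation point with $\operatorname{Im}k>0$.

Near a real point $k_0$, write $k=k_0+\tau^2$ with $0\le\arg\tau\le\pi/2$. Formula (10) continues all but finitely many $\beta_j$ holomorphically to a common neighbourhood of $k_0$, with the same bound. For the remaining $j$, each factor in (1) either equals $\tau$ or continues holomorphically across $k_0$.

Thus $\mathcal A(k_0+\tau^2)$ extends holomorphically to a disc $|\tau|<\delta$, where it still differs from $\mathcal A(i\kappa)$ by compact operators. It is invertible at some point of this disc, because $Z$ is discrete in the open upper half-plane. By the analytic Fredholm theorem again, $Z$ does not accumulate at $k_0$.

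So $Z$ meets every bounded set in finitely many points. The same argument applies to $B(k)$, which is invertible at $i\kappa$ by (9). This proves (b). $\square$

## 5. Two remarks

Neither remark is used in the proof above.

**Remark 1 (the classical problem).** Omit $z$ and the third row of $\mathcal A$. The remaining family is polynomial in $k$. Proposition 2 with $K=0$ and the analytic Fredholm theorem then give the discreteness theorem of Sylvester and Kirsch on any bounded open set. Sylvester's more general condition, $\operatorname{Re}(e^{i\theta}q)\ge c$ on $R$ with $|\theta|<\pi/2$, implies (4) with $\zeta=e^{i\theta}$. It therefore suffices for both the classical and the nonlocal problem.

**Remark 2 (the kernel in [1]).** In [1] the background Green's function is written $\Phi(n_p;x-y)$. Since $n_p$ is not translation invariant, the representation formulas from which [1] derives (2) require the two-point Green's function. That is the kernel of $B(k)^{-1}$, which we have used.

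The method also applies if the notation is read literally, for $d\le3$ as in [1]. Then $S_k$ is replaced by $S_k'f=k^2(\Phi_k*Jf)|_\Lambda$, where $\Phi_k$ is the radiating solution of $-(\Delta+k^2n_p)\Phi_k=\delta_0$.

Let $\Psi\in L^2(Q)$ be a fundamental solution of $-\Delta$, cut off outside a small neighbourhood of $0$. Then $-\Delta\Psi=\delta_0+\rho$ with $\rho$ smooth, and
$$\Phi_k=\Psi+B(k)^{-1}(k^2n_p\Psi-\rho).$$
By (9), $\Phi_{i\kappa}$ is bounded in $L^2(Q)$ for $\kappa\ge1$. The operator $S_k'$ uses $\Phi_k$ only on the compact set
$$\Sigma=\{x-y-\ell L:\ x,y\in\overline\Lambda,\ \ell\ne0\},$$
which lies in $Q\setminus\{0\}$ if $h$ is chosen large enough. Three applications of Lemma 1 on nested neighbourhoods of $\Sigma$ give $\|\Phi_{i\kappa}\|_{L^2(\Sigma)}=O(\kappa^{-3})$. Hence $\|S'_{i\kappa}\|=O(\kappa^{-1})$.

Moreover, $S_k'$ is Hilbert–Schmidt, and it is holomorphic in $k$ or $\tau$ wherever $B^{-1}$ is. By (b), the admissible points of the open upper half-plane form a connected open set. Steps 1–3 now apply to the first two rows of $\mathcal A$, with $z|_\Lambda$ replaced by $S_k'f$. They give (a), and they show that eigenvalues do not accumulate at any $k$ where the problem is defined. For this literal reading we make no claim about accumulation at the isolated inadmissible points.
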